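\documentclass{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{taller}[lemma]{$\!\!$}
\newenvironment{blanko}[1]{\begin{taller}{\normalfont\bfseries #1}\normalfont}{\end{taller}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}{Fact}[section]

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\sS}{s\mathcal{S}}
\newcommand{\PrSh}{\mathbf{Pr}}
\newcommand{\ABC}{\mathbf{ABC}}
\newcommand{\Cocart}{\mathbf{Cocart}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\yy}{\mathsf{y}}
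\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\mst}{m\text{-}\mathrm{st}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}

\title{Abacus configurations, straightening, and the
Bergner--Osorno--Ozornova--Rovelli--Scheimbauer equivalence\\
for higher Segal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kock and Mikhail identify certain maps of $2$-Segal spaces with the abacus
bicomodule configurations satisfying a condition ($\star$), and deduce the
equivalence of Bergner, Osorno, Ozornova, Rovelli, and Scheimbauer (BOORS). We
extend their theorem from single maps to diagrams of arbitrary shape, and from
$2$-Segal to $2k$-Segal spaces. The main step reconstructs abacus maps from a
truncated pointing, with no Segal or stability hypothesis. We obtain a
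straightening theorem for cloven $2$-Segal cocartesian fibrations, whose case
over $\Delta^1$ was anticipated by Kock and Mikhail; a description of all abacus
bicomodule configurations, without ($\star$); and a BOORS equivalence for
$2k$-Segal spaces with monic degeneracies, using a pointing of dimension $2k-2$.
This dimension is optimal, and for $k\ge2$ the hypothesis on degeneracies cannot
be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

\begin{blanko}{The BOORS equivalence.}
The total decalage of a simplicial space $X$ is the bisimplicial space
$\Tot(X)_{i,j}=X_{i+1+j}$. Together with the pointing $s_0:X_0\to\Tot(X)_{0,0}$,
it is the restriction of $X$ along a functor $\pp:\Sigma\to\Delta$. The right
adjoint $\pp_*$ generalizes Waldhausen's $S_\bullet$-construction. Bergner,
Osorno, Ozornova, Rovelli, and Scheimbauer \cite{BOORS1,BOORS2} proved that
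$\pp^*\dashv\pp_*$ restricts to an equivalence between $2$-Segal spaces
\cite{DK}, also called decomposition spaces \cite{GKT1}, and stable double Segal
spaces with a pointing satisfying two pullback axioms. A survey is
\cite{Rovelli}.
\end{blanko}

\begin{blanko}{Abacus bicomodule configurations.}
Carlier \cite{Carlier1,Carlier2} associated to a functor an augmented stable
double Segal space $B$ carrying extra operators $B_{i+1,j}\to B_{i,j+1}$, the
abacus maps. Such objects form an $\infty$-category $\ABC$. Kock and Mikhail
\cite[Theorem 4.2.7]{KM} proved that this construction gives an equivalence
\begin{equation}\label{eq:KM}
\{\text{relatively upper $2$-Segal maps of $2$-Segal spaces}\}\simeq\ABC^\star
\end{equation}
with the full subcategory cut out by a pullback condition ($\star$). They derive
the BOORS equivalence from the case of invertible maps, using stability to
produce abacus maps from a pointing.

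They also observe that a map as in \eqref{eq:KM} has a $2$-Segal mapping cylinder
$M\to\Delta^1$. They suggest that this should underlie an equivalence with a
suitable category of $2$-Segal cocartesian fibrations \cite[Remark 4.3.3]{KM},
and they point out the lack of a general Grothendieck construction in this
setting \cite[\S4.3]{KM}. For $\infty$-categories the corresponding result is
Lurie's straightening theorem \cite[\S3.2]{HTT}; see Nuiten \cite{Nuiten} for a
treatment with Segal spaces.
\end{blanko}

\begin{blanko}{Higher Segal spaces.}
The $2$-Segal condition belongs to a hierarchy of lower and upper $d$-Segal
conditions \cite{DK}. Examples include higher Waldhausen constructions
\cite{Poguntke} and partial groups \cite{HL}. A lower or upper $d$-Segal space is
$2k$-Segal whenever $2k>d$ \cite{Poguntke}, so the even conditions exhaust the
hierarchy. We know of no earlier version of either equivalence above for $d>2$.
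\end{blanko}

\subsection{Contributions of this paper}

We extend \eqref{eq:KM} and the BOORS equivalence to every $k$, and
\eqref{eq:KM} to every base. Both extensions rest on one theorem about pointings.

\begin{blanko}{Stiffness (\S\ref{sec:setup}).}
A simplicial space is stiff \cite{GKT2} if its degeneracy maps are pullbacks of
$s_0:X_0\to X_1$. We define \emph{$m$-stiff} spaces, in which the degeneracy maps
are similarly determined by those out of dimensions at most $m$. Call a
simplicial space \emph{complete} if all its degeneracy maps are monomorphisms;
every simplicial set is complete. We show that complete $2k$-Segal spaces are
$(2k-2)$-stiff (Proposition~\ref{prop:stiff}).
\end{blanko}

\begin{blanko}{From pointings to abacus maps (\S\ref{sec:pointings}).}
An \emph{$m$-pointing} prescribes the simplices of dimension at most $m$, where a
BOORS pointing prescribes only the vertices. Theorem~\ref{thm:pointing} says that
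an $m$-pointed presheaf satisfying the pointing axioms extends uniquely to an
$m$-stiff one with abacus maps. It applies both to bisimplicial spaces and to
simplicial spaces over $\Delta^r$, and it assumes neither Segal conditions nor
stability nor ($\star$).
\end{blanko}

\begin{blanko}{Straightening (\S\ref{sec:straightening}).}
Theorem~\ref{thm:chains} extends \eqref{eq:KM} to chains of maps of $2k$-Segal
spaces. Replacing the abacus maps by a pointing, we obtain for every simplicial
space $Z$ an equivalence (Theorem~\ref{thm:straightening})
\[
\Fun(Z,\sS^{\mst})\simeq\Cocart_m(Z)
\]
between diagrams of $m$-stiff spaces and $m$-cloven cocartesian fibrations
$M\to Z$. If $Z$ is $2k$-Segal, then $M$ is $2k$-Segal exactly when the diagram
consists of $2k$-Segal spaces and relatively lower $(2k-1)$-Segal maps.

For $k=1$ a cleavage is a coherent choice of edges subject to three conditions on
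triangles (Theorem~\ref{thm:2Segal}). The case $Z=\Delta^1$ gives the equivalence
suggested in \cite[Remark 4.3.3]{KM}. Moreover, the first two conditions describe
the whole of $\ABC$, and the third is precisely ($\star$)
(Corollary~\ref{cor:ABC}).
\end{blanko}

\begin{blanko}{The BOORS equivalence for all $k$ (\S\ref{sec:BOORS}).}
The unit of the $m$-pointed BOORS adjunction is invertible exactly on the
$m$-stiff spaces (Theorem~\ref{thm:fixed}). In particular, the largest domain on
which the original adjunction restricts to an equivalence is that of stiff
simplicial spaces. For every $k$ we obtain an equivalence
(Theorem~\ref{thm:BOORS})
\[
\{\text{complete $2k$-Segal spaces}\}\simeq
\left\{\begin{matrix}\text{$2k$-Segal bisimplicial spaces with a monic}\\
\text{$(2k-2)$-pointing satisfying the pointing axioms}\end{matrix}\right\}.
\]
For $k=1$ the words complete and monic can be omitted, which gives the BOORS
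theorem. For $k\ge2$ the result is sharp in two ways (Theorem~\ref{thm:sharp}).
With a pointing of smaller dimension the functor is not full, even on simplicial
sets. Without completeness it is not full for a pointing of any finite dimension.
These negative results concern truncated pointings of the total decalage; they do
not exclude descriptions of a different shape.
\end{blanko}

An appendix collects the elementary facts about cubes and limits that we use.

\section{Colored ordinals, Segal conditions, and stiffness}\label{sec:setup}

This section introduces the indexing categories and proves that Segal conditions
imply stiffness. We write $\PrSh(\CC)$ for presheaves of spaces on $\CC$ and
$\yy$ for the Yoneda embedding. We take $\Delta$ to consist of all nonempty finite
linear orders, and put $\sS=\PrSh(\Delta)$. The value of a simplicial space on the
empty order is a point by convention.

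\subsection{Colored ordinals}

\begin{definition}
Fix $r\ge0$. A \emph{colored ordinal} is an object $V\in\Delta$ with a monotone
map $\chi:V\to[r]$. Colored ordinals form a category $\DD_r$, whose morphisms
$(V,\chi)\to(V',\chi')$ are the monotone maps $g$ with $\chi'g\le\chi$. The
color-preserving morphisms form the subcategory $\Delta_{/[r]}$.
\end{definition}

Thus $\DD_0=\Delta$. Calling the color $0$ black and the color $1$ white, $\DD_1$
is the abacus category of \cite{Carlier1} and \cite[\S3.3]{KM}; the object $[i,j]$
has $i+1$ black and $j+1$ white vertices. A nonempty subset $S$ of an object $d$
defines a face $d|S$. We write $d\sm J$ for the face complementary to $J$.

We treat two functors $\uu:\CC\to\DD$ in parallel.
\begin{itemize}
\item In the \emph{relative setting}, $\uu$ is the inclusion
$\Delta_{/[r]}\to\DD_r$.
\item In the \emph{absolute setting}, $\CC=\Delta\times\Delta$, viewed as the full
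subcategory of $\Delta_{/[1]}$ on the objects in which both colors occur. Here
$\DD=\Delta$ and $\uu$ forgets the colors, so that $\uu^*=\Tot$.
\end{itemize}
For a $\DD$-presheaf $E$ we abbreviate $E(\uu c)$ to $E(c)$.

\subsection{Higher Segal conditions}

A subset $I$ of a finite linear order is \emph{gapped} if it contains no two
consecutive elements. It is \emph{cyclically gapped} if moreover it does not
contain both ends. Cartesian cubes and cartesian maps of cubes are recalled in
Fact~\ref{fact:cart}.

\begin{definition}\label{def:Segal}
Let $k\ge1$. A $\CC$-presheaf $B$ is \emph{$2k$-Segal} if the cube
$J\mapsto B(c\sm J)$, for $J\subseteq I$, is cartesian whenever $I\subset c$ is
cyclically gapped of size $k+1$ and $c\sm I\in\CC$. A $\DD_r$-presheaf is
$2k$-Segal if its restriction to $\Delta_{/[r]}$ is.

A simplicial map $X\to Y$ is \emph{relatively lower $(2k-1)$-Segal} if the map of
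cubes $X(V\sm J)\to Y(V\sm J)$ is cartesian for every gapped $I\subset V$ of size
$k+1$. For $k=1$ we say \emph{relatively Segal}. If this holds for $Y=1$, then $X$
is \emph{lower $(2k-1)$-Segal}.
\end{definition}

For simplicial spaces these are the usual conditions, by the theorem of Walde
\cite{Walde} and the path space criterion of Poguntke \cite{Poguntke}; we follow
the formulation of \cite{HL,Hackney}. In particular, lower $1$-Segal means Segal.
For bisimplicial spaces the condition mixes the two directions, as the next lemma
shows.

Recall that a bisimplicial space is \emph{stable} if the vertical and horizontal
bottom face maps form pullbacks with each other, and likewise the top face maps.
A \emph{bicomodule configuration} is a $\Delta_{/[1]}$-presheaf $B$ whose
bisimplicial part is stable and double Segal, such that $X=B_{\bullet,-1}$ and
$Y=B_{-1,\bullet}$ are $2$-Segal and the augmentation maps $B_{\bullet,0}\to X$
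and $B_{0,\bullet}\to Y$ are culf. The $\infty$-category $\ABC$ consists of the
$\DD_1$-presheaves that restrict to bicomodule configurations. We write $e$ for
vertical and $d$ for horizontal face maps.

\begin{lemma}\label{lem:k=1}
A bisimplicial space is $2$-Segal in the sense of Definition~\ref{def:Segal} if
and only if it is stable and double Segal. A $\Delta_{/[1]}$-presheaf is $2$-Segal
if and only if it is a bicomodule configuration.
\end{lemma}

\begin{proof}
We sort the cyclically gapped pairs $I\subset c$, as in the proof of
\cite[Proposition 4.3.2]{KM}. Suppose first that $c\sm I$ has both colors. Pairs
of equal color give the Segal conditions on rows and columns. Pairs of different
colors give all squares of $e_a$ against $d_b$, except $(e_\top,d_\bot)$ and
$(e_\bot,d_\top)$. These include the stability squares. The others involve an
inner face map, and in a stable bisimplicial space the inner face maps are
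cartesian maps between rows or columns \cite[Lemma 3.1.3]{KM}.

The pairs with $c$ monochrome say that $X$ and $Y$ are $2$-Segal. Any remaining
pair consists of the only vertex of one color and an inner vertex of the other.
These pairs say that the augmentation maps are cartesian on inner face maps, which
for maps of $2$-Segal spaces is equivalent to being culf
\cite[Proposition 4.2]{GKT1}.
\end{proof}

\begin{lemma}\label{lem:fibres}
Let $M\to Z$ be a simplicial map with $Z$ a $2k$-Segal space. Then $M$ is
$2k$-Segal if and only if, for every $\Delta^r\to Z$, the pullback
$M\times_Z\Delta^r$ is $2k$-Segal as an object of
$\sS_{/\Delta^r}\simeq\PrSh(\Delta_{/[r]})$.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:cart}, the cube $M(V\sm J)$ is cartesian if and only if its
cubes of fibers over the points of $Z(V)$ are. These are exactly the cubes
occurring in the condition on the pullbacks.
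\end{proof}

\subsection{Collapses and stiffness}

\begin{definition}
A \emph{collapse} is an object $c\in\CC$ with two consecutive vertices $v<w$. In
the absolute setting we require $v$ to be black and $w$ to be white. Let
$\pi:\uu c\to\bar c$ be the morphism of $\DD$ that identifies $w$ with $v$. In the
relative setting the merged vertex has the color of $v$, so that $\bar c=c\sm w$.

In the relative setting we call $w$ \emph{removable}. In the absolute setting,
$x\in\{v,w\}$ is removable if $c\sm x\in\CC$. In either setting, $\pi$ restricts
to an isomorphism $\uu(c\sm x)\cong\bar c$ when $x$ is removable.
\end{definition}

Fix $m\ge0$. A nonempty set, or an object of $\DD$, is \emph{small} if it has at
most $m+1$ elements. A collapse $c$ is \emph{short} if $\bar c$ is small. Every
face $\kappa$ of $c$ containing $v$ and $w$ is again a collapse. We write $K(c)$
for the poset of such faces that are short.

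\begin{definition}
A $\DD$-presheaf $E$ is \emph{$m$-stiff} if, for every collapse $c$, the square
\[
\begin{tikzcd}
E(\bar c)\ar[r,"\pi^*"]\ar[d]&E(c)\ar[d]\\
\lim_{\kappa\in K(c)}E(\bar\kappa)\ar[r]&\lim_{\kappa\in K(c)}E(\kappa)
\end{tikzcd}
\]
is a pullback. It is \emph{complete} if all the maps $\pi^*$ are monomorphisms.
\end{definition}

The stiffness condition is vacuous for short collapses. For simplicial spaces, the
absolute setting and the relative setting with $r=0$ give the same notions. We
write $\sS^{\mst}$ for the full subcategory of $m$-stiff simplicial spaces. For
$m=0$ the condition reads $X_n\simeq X_{n+1}\times_{X_1}X_0$ for each principal
edge, which is stiffness in the sense of \cite{GKT2}.

The next lemma adapts the retract argument by which Feller, Garner, Kock, Proulx,
and Weber \cite{FGKPW} proved that $2$-Segal spaces are unital. Related cubes
involving degeneracy maps appear in \cite{Walde}.

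\begin{lemma}\label{lem:unital}
Let $E$ be a $2k$-Segal $\DD_r$-presheaf and $c$ a collapse. Let
$I\subseteq c\sm\{v,w\}$ have size $k$ and be cyclically gapped in $c$. Then the
map of $I$-cubes $\pi^*:E(\bar c\sm J)\to E(c\sm J)$ is cartesian.
\end{lemma}

\begin{proof}
Form a collapse $c'$, with the same $v$ and $w$, by inserting a vertex $w'$ of the
color of $w$ immediately after $w$. Then $I\cup\{w\}$ is cyclically gapped in
$c'$. Hence the face map $E(c'\sm J)\to E(\bar c'\sm J)$ deleting $w$ is a
cartesian map of $I$-cubes. By cancellation, so is its section $\pi^*$.

The arrow $c\to\bar c$ is a retract of $c'\to\bar c'$ in $\DD_r$: the retractions
send $w'$ to $w$ and to $v$, respectively. This is compatible with deleting $J$,
and cartesian maps are closed under retracts.
\end{proof}

\begin{prop}\label{prop:stiff}
Let $E$ be a $2k$-Segal $\DD_r$-presheaf. If $k=1$, or if $E$ is complete, then
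$E$ is $(2k-2)$-stiff.
\end{prop}

\begin{proof}
For $k=1$, delete the vertices other than $v,w$ one at a time and paste the
pullback squares of Lemma~\ref{lem:unital}.

Now let $E$ be complete and $m=2k-2$. Call a point of $E(c)$ degenerate if it lies
in the image of $\pi^*$. Both horizontal maps in the stiffness square are
monomorphisms. So we must show that a point of $E(c)$ is degenerate if its
restrictions to all $\kappa\in K(c)$ are. We use induction on $|c|$. If $c$ is not
short, then $c\sm\{v,w\}$ is a cyclic interval with at least $2k-1$ elements, so
it contains a set $I$ as in Lemma~\ref{lem:unital}. By induction the restrictions
to $c\sm J$ are degenerate for $\emptyset\ne J\subseteq I$. By the lemma, the
point itself is degenerate.
\end{proof}

\section{From pointings to abacus maps}\label{sec:pointings}

We show that an $m$-stiff $\DD$-presheaf can be recovered from its restriction to
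$\CC$ together with its values on small objects, and we characterize the data that
arise. Everything in this section applies to both settings.

\subsection{Pointings}

\begin{definition}
Let $\Sigma_m$ be the category obtained from $\CC$ by adding an object
$\langle d\rangle$ for each small $d\in\DD$, with
\[
\Sigma_m(c,\langle d\rangle)=\DD(\uu c,d),\qquad
\Sigma_m(\langle d\rangle,\langle d'\rangle)=\DD(d,d'),\qquad
\Sigma_m(\langle d\rangle,c)=\emptyset .
\]
Let $\pp:\Sigma_m\to\DD$ send $c$ to $\uu c$ and $\langle d\rangle$ to $d$. A
presheaf $B$ on $\Sigma_m$ is an \emph{$m$-pointed} $\CC$-presheaf, and the spaces
$B\langle d\rangle$ with their structure maps form its \emph{pointing}.
\end{definition}

In the absolute setting, $\Sigma_0$ is the category $\Sigma$ of BOORS. Any
$\CC$-presheaf can be given the empty pointing, and this operation is left adjoint
to forgetting the pointing.

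\begin{definition}
For an $m$-pointed presheaf $B$ and a collapse $c$, put
\[
B^\circ(c)=B(c)\times_{\lim_{\kappa\in K(c)}B(\kappa)}
\lim_{\kappa\in K(c)}B\langle\bar\kappa\rangle .
\]
We say that $B$ satisfies the \emph{pointing axioms} if the face map
$B^\circ(c)\to B(c\sm x)$ is an equivalence for every collapse $c$ and every
removable vertex $x$.
\end{definition}

If $c$ is short, then $B^\circ(c)=B\langle\bar c\rangle$. Every $c'\in\CC$ with
$\uu c'$ small is obtained from a short collapse by deleting a removable vertex.
So the pointing axioms imply that the structure map
\begin{equation}\label{eq:low}
B\langle\uu c'\rangle\longrightarrow B(c')
\end{equation}
is an equivalence.

\begin{lemma}\label{lem:stiff=axioms}
A $\DD$-presheaf $E$ is $m$-stiff if and only if $\pp^*E$ satisfies the pointing
axioms.
\end{lemma}

\begin{proof}
Stiffness says that $E(\bar c)\to(\pp^*E)^\circ(c)$ is invertible. For removable
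$x$, the composite $E(\bar c)\to(\pp^*E)^\circ(c)\to E(c\sm x)$ is invertible, so
either factor is invertible when the other is. The only collapse without a
removable vertex is $[0,0]$ in the absolute setting, and it is short.
\end{proof}

\subsection{The counit of \texorpdfstring{$\pp^*\dashv\pp_*$}{the adjunction}}

Fix an $m$-pointed presheaf $B$ and an object $c_0=(V,\chi)$ of $\CC$, and put
$d=\uu c_0$. We shall compute $(\pp_*B)(d)=\Map(\pp^*\yy(d),B)$. Let
\[
P=\{(t,s)\in V\times[r] : s\ge\chi(t)\}\quad\text{(relative)},\qquad
P=V\times[1]\quad\text{(absolute)},
\]
with the product order, colored by the second coordinate. For a subposet
$Q\subseteq P$, let $NQ$ be the $\CC$-presheaf of color-preserving monotone maps
into $Q$, and put $B(Q)=\Map(NQ,B|_\CC)$. For a chain belonging to $\CC$ this
agrees with the earlier notation. For $W\subseteq V$, let $Q_W$ be the part of $Q$
lying over $W$. Then $NP_W=\DD(\uu-,d|W)$.

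Consider presheaves on the poset of nonempty subsets $W\subseteq V$, such as
$H(W)=B(P_W)$. Call a map $G\to H$ \emph{local} if for every $W$ the map
\[
G(W)\longrightarrow H(W)\times_{\lim_S H(S)}\lim_S G(S)
\]
is an equivalence, where $S$ ranges over the small subsets of $W$. A map over $H$
between local objects is invertible as soon as it is invertible on small subsets.

\begin{lemma}\label{lem:local1}
The restriction map $(\pp_*B)(d|W)\to H(W)$ is local. For small $W$ we have
$(\pp_*B)(d|W)=B\langle d|W\rangle$.
\end{lemma}

\begin{proof}
For small $S$ we have $\pp^*\yy(d|S)=\yy\langle d|S\rangle$, which gives the
second claim. For the first, it suffices to show that
\[
\begin{tikzcd}
\operatorname{colim}_S NP_S\ar[r]\ar[d]&NP_W\ar[d]\\
\operatorname{colim}_S\yy\langle d|S\rangle\ar[r]&\pp^*\yy(d|W)
\end{tikzcd}
\]
is a pushout, where the top row has the empty pointing. On $\CC$ the vertical maps
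are invertible. At an object $\langle d'\rangle$ the top row is empty, and the
bottom map is invertible because the small subsets through which a given map
$d'\to d|W$ factors have a least element, namely its image.
\end{proof}

We construct a second local object, by building $P$ one element at a time:
\[
P^0\subset P^1\subset\dots\subset P^n=P .
\]
Start with the graph $P^0\cong c_0$ of $\chi$. Run through $t\in V$ in decreasing
order, and for each $t$ add the elements $(t,s)$ with $s>\chi(t)$ in increasing
order of $s$. The \emph{partner} of $(t,s)$ is $(t,s-1)$. In the absolute setting
there is a second phase: add the elements $(t,0)$ with $t$ white, in increasing
order of $t$, with partner $(t,1)$.

Let $x_l$ be the element added at step $l$, and $x_l'\in P^{l-1}$ its partner.
\emph{Every element of $P^l$ comparable with $x_l$ is comparable with $x'_l$.} In
the first phase, with $x_l=(t,s)$, an element over $t'<t$ has color
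$\chi(t')\le\chi(t)\le s-1$. So everything strictly below $x_l$ is at most $x_l'$.
In the second phase, everything strictly above $x_l$ is white, hence at least
$x_l'$. (Thus $x_l$ is a beat point, a notion going back to Stong \cite{Stong}.
For two colors the filtration is the usual decomposition of a prism.)

Let $C_l(W)$ be the poset of chains in $P^l_W$ containing $x_l$ and $x_l'$. Each
such chain $\kappa$ is a collapse with $\{v,w\}=\{x_l,x_l'\}$, and projection to
$V$ gives a morphism $\bar\kappa\to d|W$. Let $K_l(W)\subseteq C_l(W)$ consist of
the short chains, and put
\begin{gather*}
L_l(W)=\lim_{\kappa\in K_l(W)}B(\kappa),\qquad
L'_l(W)=\lim_{\kappa\in K_l(W)}B\langle\bar\kappa\rangle,\\
G^l(W)=B(P^l_W)\times_{\prod_{i\le l}L_i(W)}\prod_{i\le l}L_i'(W).
\end{gather*}
Evaluating a map $\pp^*\yy(d|W)\to B$ on $NP_W$ and on the morphisms
$\bar\kappa\to d|W$ defines a natural map
\[
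\theta_W:(\pp_*B)(d|W)\longrightarrow G^n(W)\qquad\text{over }H(W).
\]

\begin{lemma}\label{lem:local2}
The map $G^n\to H$ is local.
\end{lemma}

\begin{proof}
A chain in $K_l(W)$ has at most $m+2$ elements, two of which lie over the same
vertex of $V$. So its image in $V$ is small. By Fact~\ref{fact:limits} we get
$L_l(W)\simeq\lim_SL_l(S)$ and $L'_l(W)\simeq\lim_SL'_l(S)$. The claim follows
because limits commute with products and pullbacks.
\end{proof}

\begin{lemma}\label{lem:steps}
Suppose that $B$ satisfies the pointing axioms.
\begin{enumerate}
\item If $c_0|W\in\CC$, then $G^n(W)\to G^0(W)=B(c_0|W)$ is an equivalence.
\item If $W$ is small, then $\theta_W$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x_l$ does not lie over $W$, then $G^l(W)=G^{l-1}(W)$. Suppose that it does.
Every chain of $P^l_W$ containing $x_l$ remains a chain when $x_l'$ is added.
Hence $NP^l_W$ is obtained from $NP^{l-1}_W$ by attaching $\bigcup N\kappa$ along
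$\bigcup N(\kappa\sm x_l)$, where $\kappa\in C_l(W)$. Both unions are colimits
over $C_l(W)$, since among the chains $\kappa$ containing a given simplex there is
a least one. Therefore $G^l(W)\to G^{l-1}(W)$ is a base change of
\[
\Big(\lim_{\kappa\in C_l(W)}B(\kappa)\Big)\times_{L_l(W)}L'_l(W)
\longrightarrow\lim_{\kappa\in C_l(W)}B(\kappa\sm x_l).
\]
By Fact~\ref{fact:limits}, applied to the subsets $K(\kappa)$ of $K_l(W)$, this is
the map
\begin{equation}\label{eq:step}
\lim_{\kappa\in C_l(W)}B^\circ(\kappa)\longrightarrow
\lim_{\kappa\in C_l(W)}B(\kappa\sm x_l).
\end{equation}

In the relative setting $x_l$ is removable in every $\kappa$, so \eqref{eq:step}
is invertible. In the absolute setting, let $x_l$ lie over $t$. Then $C_l(W)$ has
the greatest element
\[
\rho=\{(t',0):t'\in W,\ t'\le t\}\cup\{(t',1):t'\in W,\ t'\ge t\},
\]
so \eqref{eq:step} is invertible if $x_l$ is removable in $\rho$. This fails only
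when $x_l=(\max W,1)$ or $x_l=(\min W,0)$. In these exceptional cases $W$ is
entirely black or entirely white in $c_0$, so $c_0|W\notin\CC$. This proves (1).

Let $W$ be small. If $c_0|W\in\CC$, then the composite of $\theta_W$ with the
equivalence in (1) is the equivalence \eqref{eq:low}. Otherwise we are in the
absolute setting with $W$ monochrome. There is then exactly one exceptional step
$l$, and it is the first step adding an element over $W$. Consequently
$P^l_W=\rho$, and
\[
G^n(W)\simeq G^l(W)=B^\circ(\rho)=B\langle d|W\rangle .
\]
The composite of $\theta_W$ with this equivalence is the identity.
\end{proof}

\begin{theorem}\label{thm:pointing}
In both settings and for every $m\ge0$, the adjunction $\pp^*\dashv\pp_*$
restricts to an equivalence
\[
\{\text{$m$-stiff $\DD$-presheaves}\}\simeq
\{\text{$m$-pointed $\CC$-presheaves satisfying the pointing axioms}\}.
\]
\end{theorem}

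\begin{proof}
Let $B$ satisfy the pointing axioms. The counit $\pp^*\pp_*B\to B$ is invertible
at each $\langle d'\rangle$, because $\pp^*\yy(d')=\yy\langle d'\rangle$. At
$c_0\in\CC$ it is the composite
\[
(\pp_*B)(d)\xrightarrow{\ \theta_V\ }G^n(V)\longrightarrow B(c_0).
\]
The first map is invertible by Lemmas~\ref{lem:local1}, \ref{lem:local2}
and~\ref{lem:steps}(2), and the second by Lemma~\ref{lem:steps}(1). So the counit
is invertible, and $\pp_*B$ is $m$-stiff by Lemma~\ref{lem:stiff=axioms}.

If $E$ is $m$-stiff, then $\pp^*E$ satisfies the pointing axioms, so the counit at
$\pp^*E$ is invertible. By the triangle identity, $\pp^*$ inverts the unit at $E$.
Since $\pp$ is essentially surjective, $\pp^*$ is conservative, and the unit is
invertible.
\end{proof}

\subsection{Reduction to finitely many axioms}

\begin{lemma}\label{lem:finite}
Let $B$ be an $m$-pointed $2k$-Segal $\CC$-presheaf, where $k\le m+1$. If the
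pointing axioms hold for collapses with at most $2m+3$ vertices, then they hold
for all collapses.
\end{lemma}

\begin{proof}
We use induction on $|c|$. Let $|c|\ge2m+4$ and let $x$ be removable. Deleting $x$
and its two cyclic neighbors leaves a cyclic interval with at least $2m+1$
elements. So there is a set $I\subseteq c\sm\{v,w\}$ of size $m+1$ such that
$I\cup\{x\}$ is cyclically gapped. In the absolute setting the two neighbors of
$x$ have different colors, so $x$ remains removable in $c\sm I$. Consider the maps
of $I$-cubes
\[
B^\circ(c\sm J)\longrightarrow B(c\sm J)\longrightarrow B((c\sm J)\sm x).
\]
The second is cartesian by the Segal condition and Fact~\ref{fact:larger}. The
first is a base change of the map
$\lim_{K(c\sm J)}B\langle\bar\kappa\rangle\to\lim_{K(c\sm J)}B(\kappa)$. Every
$\kappa\in K(c)$ has at most $m$ vertices besides $v$ and $w$, so it misses an
element of $I$. Hence these last two cubes are cartesian by
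Fact~\ref{fact:limits}, and the first map is cartesian too. The composite is
invertible for $J\ne\emptyset$ by induction, hence also for $J=\emptyset$.
\end{proof}

\section{Diagrams of simplicial spaces vs.\ cocartesian fibrations}
\label{sec:straightening}

This section takes place in the relative setting. We first extend \eqref{eq:KM} to
all $k$ and $r$. Theorem~\ref{thm:pointing} then replaces the abacus maps by a
cleavage, and descent gives the result over an arbitrary base.

\subsection{Chains of maps and abacus configurations}

Let $\qq:\Delta\times[r]\op\to\DD_r$ be the full inclusion of the monochrome
objects. It induces an adjunction $\qq^*\dashv\qq_*$ with
$\qq_*:\Fun([r],\sS)\to\PrSh(\DD_r)$ fully faithful. Let $d_{\le s}$ be the set of
vertices of $d$ of color at most $s$. Then $\qq^*\yy(d)$ is the chain of simplices
$\Delta^{d_{\le0}}\subseteq\dots\subseteq\Delta^{d_{\le r}}$. For a simplicial
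space $Y$, write $Y^{(s)}$ for the $\DD_r$-presheaf $d\mapsto Y(d_{\le s})$. For a
chain $\Phi=(\Phi_0\to\dots\to\Phi_r)$ we then have
\begin{equation}\label{eq:q}
\qq_*\Phi\simeq\Phi_0^{(0)}\times_{\Phi_1^{(0)}}\Phi_1^{(1)}
\times_{\Phi_2^{(1)}}\dots\times_{\Phi_r^{(r-1)}}\Phi_r^{(r)} .
\end{equation}
This is the formula of Lurie's relative nerve \cite[\S3.2.5]{HTT}. For $r=1$ it is
the construction of Carlier and Kock--Mikhail.

For a collapse $c$, the restriction $c\sm v\to c\sm w$ of $\pi$ is an \emph{abacus
map}: it is bijective and changes the color of at most one vertex. Let $c^-$ be
the initial segment of $c$ ending in $w$.

\begin{definition}
A $\DD_r$-presheaf $E$ satisfies \emph{Condition} ($\star$) if, for every collapse
$c$, the following square of abacus maps and face maps is a pullback:
\[
\begin{tikzcd}
E(c\sm w)\ar[r]\ar[d]&E(c\sm v)\ar[d]\\
E(c^-\sm w)\ar[r]&E(c^-\sm v).
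\end{tikzcd}
\]
\end{definition}

\begin{lemma}\label{lem:star}
A $\DD_r$-presheaf lies in the image of $\qq_*$ if and only if it satisfies
\textup{($\star$)}. Moreover, $\qq_*\Phi$ is $m$-stiff if and only if every
$\Phi_s$ is.
\end{lemma}

For $r=1$, our condition therefore agrees with ($\star$) of \cite{KM}, which
characterizes the same image \cite[Theorem 4.1.6]{KM}.

\begin{proof}
Each $Y^{(s)}$ satisfies ($\star$): the vertical maps are invertible if
$\chi(v)\le s<\chi(w)$, and the horizontal maps are invertible otherwise. By
\eqref{eq:q}, $\qq_*\Phi$ satisfies ($\star$) too.

Conversely, let $E$ satisfy ($\star$). The unit $E\to\qq_*\qq^*E$ is invertible on
monochrome objects. For general $d$ we use induction, first on $|d|$ and then on
the number of vertices not having the largest color $s$ occurring in $d$. Let $v$
be the last such vertex, and form $c$ by inserting after $v$ a vertex $w$ of color
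$s$. Then $d=c\sm w$, and the other three objects in the square ($\star$) come
earlier in the induction. So the unit is invertible at $d$.

If $\qq_*\Phi$ is $m$-stiff, then so are its monochrome parts $\Phi_s$. For the
converse, by \eqref{eq:q} it suffices to show that $Y^{(s)}$ is $m$-stiff when $Y$
is. If $\chi(w)>s$, both horizontal maps in the stiffness square are invertible.
If $\chi(w)\le s$, Fact~\ref{fact:limits} identifies the square with the stiffness
square of $Y$ at the collapse $c_{\le s}$.
\end{proof}

\begin{theorem}\label{thm:chains}
For all $k\ge1$ and $r\ge0$, the functor $\qq_*$ restricts to an equivalence
between
\begin{itemize}
\item the chains $\Phi_0\to\dots\to\Phi_r$ of $2k$-Segal spaces in which all the
maps $\Phi_s\to\Phi_{s'}$ are relatively lower $(2k-1)$-Segal, and
\item the $2k$-Segal $\DD_r$-presheaves satisfying \textup{($\star$)}.
\end{itemize}
\end{theorem}

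\begin{proof}
By Lemma~\ref{lem:star}, we only have to determine when $\qq_*\Phi$ is $2k$-Segal.
Let $\Phi$ be a chain as in the statement, and let $I\subset d$ be cyclically
gapped of size $k+1$. By \eqref{eq:q}, the projection $\qq_*\Phi\to\Phi_r^{(r)}$
is a composite of base changes of the maps $\Phi_s^{(s)}\to\Phi_{s+1}^{(s)}$. Each
of these induces a cartesian map of $I$-cubes. This holds by hypothesis if
$I\subseteq d_{\le s}$, and otherwise both cubes are constant in one direction.
Since the cube of $\Phi_r$ is cartesian, so is that of $\qq_*\Phi$.

Conversely, let $\qq_*\Phi$ be $2k$-Segal. Then so is each $\Phi_s$. Let $s<s'$,
and let $I\subset V$ be gapped of size $k+1$. Form $d$ by giving $V$ the color $s$
and appending one vertex of color $s'$. Then $I$ is cyclically gapped in $d$, and
\[
(\qq_*\Phi)(d\sm J)=\Phi_s(V\sm J)\times_{\Phi_{s'}(V\sm J)}\Phi_{s'}(d\sm J).
\]
The projection to $\Phi_{s'}(d\sm J)$ is a map between cartesian cubes, so its gap
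map is invertible. This gap map is the base change, along
$\Phi_{s'}(d)\to\Phi_{s'}(V)$, of the gap map of
$\Phi_s(V\sm J)\to\Phi_{s'}(V\sm J)$. The face map $\Phi_{s'}(d)\to\Phi_{s'}(V)$
has a section, so the latter gap map is invertible too.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:k=1}, the case $k=r=1$ has target $\ABC^\star$. Comparing with
\eqref{eq:KM}, we see that a map of $2$-Segal spaces is relatively upper $2$-Segal
precisely when it is relatively Segal.
\end{remark}

\subsection{Straightening over an arbitrary base}

\begin{definition}
An $m$-pointed $\Delta_{/[r]}$-presheaf $B$ satisfies the \emph{composition axiom}
if, for every collapse $c$, the square of face maps
\[
\begin{tikzcd}
B^\circ(c)\ar[r]\ar[d]&B(c\sm v)\ar[d]\\
B^\circ(c^-)\ar[r]&B(c^-\sm v)
\end{tikzcd}
\]
is a pullback. Let $\Cocart_m(\Delta^r)\subset\PrSh(\Sigma_m)$ be the full
subcategory defined by the pointing axioms and the composition axiom.
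\end{definition}

A monotone map $[r']\to[r]$ induces recoloring functors between all our indexing
categories. They commute strictly with $\pp$ and $\qq$ and carry collapses to
collapses. So restriction along them preserves $m$-stiffness, ($\star$), and both
kinds of axioms. For a simplicial space $Z$ and an $\infty$-category $\mathcal X$,
put
\[
\Cocart_m(Z)=\lim_{\Delta^r\to Z}\Cocart_m(\Delta^r),\qquad
\Fun(Z,\mathcal X)=\lim_{\Delta^r\to Z}\Fun([r],\mathcal X).
\]
The latter consists of the functors on the $\infty$-category presented by $Z$. By
descent \cite[Theorem 6.1.3.9]{HTT} we have
$\sS_{/Z}\simeq\lim_{\Delta^r\to Z}\PrSh(\Delta_{/[r]})$. An object of
$\Cocart_m(Z)$ is therefore a simplicial map $M\to Z$ with compatible
$m$-pointings over the simplices of $Z$, subject to the axioms. We call it an
\emph{$m$-cloven cocartesian fibration}.

\begin{theorem}\label{thm:straightening}
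For every simplicial space $Z$ and every $m\ge0$ there is an equivalence
\[
\Fun(Z,\sS^{\mst})\simeq\Cocart_m(Z).
\]
If $\Phi$ corresponds to $M\to Z$, then the values of $\Phi$ are the fibers of
$M$. If $Z$ is $2k$-Segal, then $M$ is $2k$-Segal if and only if $\Phi$ sends
vertices to $2k$-Segal spaces and edges to relatively lower $(2k-1)$-Segal maps.
\end{theorem}

\begin{proof}
Let $E$ be an $m$-stiff $\DD_r$-presheaf. The equivalences
$E(c\sm w)\simeq(\pp^*E)^\circ(c)$ identify ($\star$) for $E$ with the composition
axiom for $\pp^*E$. So Lemma~\ref{lem:star} and Theorem~\ref{thm:pointing} give
equivalences
\[
\Fun([r],\sS^{\mst})\xleftarrow{\ \qq^*\ }
\{\text{$m$-stiff $\DD_r$-presheaves with }(\star)\}
\xrightarrow{\ \pp^*\ }\Cocart_m(\Delta^r).
\]
Both are restriction functors, hence natural in $[r]$. Now pass to the limit over
the simplices of $Z$. The statement about fibers is the case $r=0$, and the last
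statement follows from Lemma~\ref{lem:fibres} and Theorem~\ref{thm:chains}.
\end{proof}

By Proposition~\ref{prop:stiff}, the theorem applies with $m=0$ to all diagrams of
$2$-Segal spaces, and with $m=2k-2$ to all diagrams of complete $2k$-Segal spaces.

\subsection{The \texorpdfstring{$2$}{2}-Segal case}

For $m=0$ the small objects of $\DD_r$ form the category $[r]\op$. A $0$-pointing
of $B$ is thus a functor $A$ from $[r]$ to spaces, together with a natural map
$A(\chi(\min c))\to B(c)$. The presheaves $c\mapsto A(\chi(\min c))$ are exactly
the left fibrations over $\Delta^r$, and being a left fibration can be checked
over each simplex of the base. Hence a compatible system of $0$-pointings of
$M\to Z$ is \emph{a left fibration $A\to Z$ with a map $A\to M$ over $Z$}. We
think of $A_1$ as the space of chosen edges. Write $M_2^{01}$ and $M_2^{12}$ for
the pullbacks of $A_1\to M_1$ along $d_2$ and $d_0:M_2\to M_1$, respectively.

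\begin{theorem}\label{thm:2Segal}
Let $Z$ be a $2$-Segal space. The full subcategory of $\Fun(Z,\sS)$ on the
diagrams of $2$-Segal spaces and relatively Segal maps is equivalent to the
$\infty$-category of diagrams $A\to M\to Z$ in which $M$ is $2$-Segal, $A\to Z$ is
a left fibration, and the following maps are equivalences:
\begin{enumerate}
\item[\textup{(C0)}] $A_0\to M_0$;
\item[\textup{(C1)}] $M_2^{01}\to M_1\times_{Z_1}Z_2$, induced by $d_1$;
\item[\textup{(C2)}] $M_2^{12}\to M_1\times_{Z_1}Z_2$, induced by $d_2$;
\item[\textup{(C3)}]
$M_2^{01}\to(A_1\times_{M_0}M_1)\times_{Z_1\times_{Z_0}Z_1}Z_2$, induced by
$(d_2,d_0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:straightening} and Proposition~\ref{prop:stiff}, it suffices
to match these conditions with the axioms for the $0$-pointed $2$-Segal presheaves
$B$ obtained over the simplices of $Z$. Fiberwise, (C0) is the pointing axiom for
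collapses with two vertices, and (C1) and (C2) are the pointing axioms for
collapses with three. By Lemma~\ref{lem:finite} they imply all the pointing
axioms. Condition (C3) is the composition axiom for collapses $\{v<w<z\}$. It
remains to deduce that axiom for an arbitrary collapse $c$.

Let $z$ be the last vertex of $c$; we may assume $z\ne w$. Since $m=0$, we have
$B^\circ(c)=B(c)\times_{B(c')}B^\circ(c')$ for every face $c'$ containing $v$ and
$w$. If $v$ is not the first vertex, then $\{v,z\}$ is cyclically gapped. Deleting
last vertices one at a time gives
$B(c)\simeq B(c^-)\times_{B(c^-\sm v)}B(c\sm v)$, and the axiom follows by base
change. If $v$ is the first vertex, then $\{v,y\}$ is cyclically gapped for
$w<y<z$. Deleting these vertices $y$ one at a time gives
\[
B^\circ(c)\simeq B^\circ(\{v,w,z\})\times_{B(\{w,z\})}B(c\sm v),
\]
and the axiom follows by pasting with (C3).
\end{proof}

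Condition (C1) is the usual universal property of cocartesian edges. Conditions
(C2) and (C3) say that a chosen edge composes uniquely, over $Z$, with the edges
before and after it. Over $\Delta^1$ we can also say what happens without (C3).

\begin{cor}\label{cor:ABC}
The $\infty$-category $\ABC$ is equivalent to that of bicomodule configurations
$B$, with augmentations $X$ and $Y$, equipped with a section $X_0\to B_{0,0}$ of
the augmentation map such that the maps
\[
\textup{(1)}\quad X_0\times_{B_{0,0},\,d_1}B_{0,1}\xrightarrow{\ d_0\ }B_{0,0},
\qquad\qquad
\textup{(2)}\quad B_{1,0}\times_{e_0,\,B_{0,0}}X_0\longrightarrow X_1
\]
are equivalences. The subcategory $\ABC^\star$ corresponds to the objects for
which also
\[
\textup{(3)}\quad X_0\times_{B_{0,0},\,d_1}B_{0,1}\longrightarrow
X_0\times_{Y_0}Y_1
\]
is an equivalence. These are the $0$-cloven cocartesian fibrations $M\to\Delta^1$
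with $M$ a $2$-Segal space.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:k=1}, Proposition~\ref{prop:stiff} and
Theorem~\ref{thm:pointing}, $\ABC$ is equivalent to the $\infty$-category of
$0$-pointed bicomodule configurations satisfying the pointing axioms. By the
preceding proof these axioms amount to (C0)--(C2), and ($\star$) amounts to (C3).

A left fibration over $\Delta^1$ has the form
$(A(0)\times\Delta^1)\sqcup_{A(0)}A(1)$. So a pointing satisfying (C0) is the same
thing as a section $X_0\to B_{0,0}$. The chosen edges of a single color are the
degenerate ones. For those, (C1)--(C3) hold automatically, since the $2$-Segal
space $M$ is stiff. For the chosen edges from black to white, they are the
conditions (1)--(3).
\end{proof}

\begin{example}
A simplicial set of dimension one is $2$-Segal \cite[\S3.1]{DK}. In the following
graphs the vertices called $x$ are black and those called $y$ are white.

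The graph $x\to y\to y'$ satisfies (1) and (2) but not (3). Hence $\ABC^\star$ is
strictly smaller than $\ABC$. The graph $y_0\leftarrow x_0\to x_1\to y_1$
satisfies (1) and (3) but not (2), and indeed no simplicial map $X\to Y$ sends
each $x_i$ to $y_i$. So the usual universal property of cocartesian edges does not
suffice for straightening $2$-Segal spaces.

The choice of edges must also be recorded. Let $Y$ be the nerve of the
contractible groupoid on two objects, and let $F:1\to Y$ be a vertex. Exchanging
the two objects gives an automorphism of the cylinder $M\to\Delta^1$ that comes
from no automorphism of $F$.
\end{example}

\section{The BOORS equivalence for higher Segal spaces}\label{sec:BOORS}

We turn to the absolute setting, where $\pp^*X$ is the total decalage of $X$
pointed by the $m$-truncation of $X$. We determine the fixed points of
$\pp^*\dashv\pp_*$, impose the Segal conditions, and show that the resulting
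theorem is sharp.

\subsection{The fixed points of the adjunction}

\begin{theorem}\label{thm:fixed}
The unit $X\to\pp_*\pp^*X$ is invertible if and only if the simplicial space $X$
is $m$-stiff. The counit $\pp^*\pp_*B\to B$ is invertible if and only if $B$
satisfies the pointing axioms.
\end{theorem}

\begin{proof}
Both conditions are sufficient by Theorem~\ref{thm:pointing}. Suppose that the
unit at $X$ is invertible. Let $c$ be a collapse that is not short, put
$V=\bar c$, and let $t_0\in V$ be the merged vertex. For a poset $Q$ over $V$, let
$X(Q)$ be the space of maps from the nerve of $Q$ to $X$, and consider
\[
\eta_Q:X(V)\longrightarrow X[Q]:=X(Q)\times_{\lim_SX(Q_S)}\lim_SX(S),
\]
where $S$ ranges over the small subsets of $V$. This map is natural in $Q$.

The natural map $X(V\times[1])\to\Map(N(V\times[1]),\Tot X)$ is an equivalence.
Indeed, both nerves are obtained by gluing the maximal chains of $V\times[1]$
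successively along the intersections of consecutive ones, and all these chains
have both colors. The same holds for each $S$. By Lemma~\ref{lem:local1}, the unit
at $V$ is therefore $\eta_{V\times[1]}$.

The ordinal $c$ is a retract of $V\times[1]$ over $V$. It embeds as the maximal
chain through $(t_0,0)$ and $(t_0,1)$, and the retraction forgets the second
coordinate away from $t_0$. Hence $\eta_c$ is invertible. The fibers of
$X[c]\to X(c)$ are limits, over $S$, of fibers of $X(S)\to X(c_S)$. These are
contractible when $t_0\notin S$, so the diagram of fibers is right Kan extended
from the subsets containing $t_0$. Thus $X[c]\simeq(\pp^*X)^\circ(c)$, and $X$ is
$m$-stiff.

If the counit at $B$ is invertible, then so is the unit at $\pp_*B$. Hence
$\pp_*B$ is $m$-stiff, and $B\simeq\pp^*\pp_*B$ satisfies the pointing axioms by
Lemma~\ref{lem:stiff=axioms}.
\end{proof}

Already for $m=0$ this goes beyond $2$-Segal spaces. For example, every simplicial
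subset of the nerve of a category is stiff. The theorem also shows that one of the
BOORS axioms is redundant when the pointing axioms are phrased as in
\cite[Definition 5.2.1]{KM}. That definition asks that the pointing be a
local-initial-objects structure on the zeroth row and a local-terminal-objects
structure on the zeroth column. In our terms these are the axioms for $c=[0,j]$
with $x=w$, and for $c=[i,0]$ with $x=v$.

\begin{cor}
A stable $\Sigma$-presheaf satisfying the horizontal and vertical pointing axioms
of \textup{\cite{KM}} is automatically double Segal.
\end{cor}

\begin{proof}
For $i,j\ge1$, the stability square of $e_\bot$ against $d_\bot$ exhibits the map
$B^\circ([i,j])\to B_{i,j-1}$ as a base change of
$B^\circ([i-1,j])\to B_{i-1,j-1}$. By induction and duality, all our pointing
axioms hold. So $B\simeq\pp^*X$ for some $X$. For $i\ge2$, the vertical Segal
square at $B_{i,j}=X_{i+1+j}$ deletes the vertices $0$ and $i$. It coincides with
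the stability square of $e_\bot$ against $d_\bot$ at $B_{i-1,j+1}$, so it is a
pullback. The argument for rows is dual.
\end{proof}

\subsection{The equivalence for \texorpdfstring{$2k$}{2k}-Segal spaces}

Call a pointing \emph{monic} if $B\langle\bar c\rangle\to B(c)$ is a monomorphism
for every short collapse $c$.

\begin{theorem}\label{thm:BOORS}
Let $k\ge1$ and $m=2k-2$. The adjunction $\pp^*\dashv\pp_*$ restricts to an
equivalence between
\begin{itemize}
\item the complete $2k$-Segal spaces, and
\item the $2k$-Segal bisimplicial spaces with a monic $m$-pointing that satisfies
the pointing axioms for collapses with at most $4k-1$ vertices.
\end{itemize}
For $k=1$ the same holds with the words complete and monic omitted.
\end{theorem}

\begin{proof}
A simplicial space $X$ is $2k$-Segal if and only if $\Tot X$ is. Indeed, the
complement of a cyclically gapped set $I\subset V$ of size $k+1$ has at least two
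elements, so $V$ can be colored in such a way that $V\sm I$ has both colors.

If $X$ is complete, then the pointing of $\pp^*X$ is monic. The converse holds for
$m$-stiff $X$, since each degeneracy map is then a base change of a limit of
monomorphisms. Finally, the objects on the first side are $m$-stiff by
Proposition~\ref{prop:stiff}, and those on the second side satisfy all pointing
axioms by Lemma~\ref{lem:finite}. So the equivalence of
Theorem~\ref{thm:pointing} restricts as claimed.
\end{proof}

For $k=1$ there are two pointing axioms, at $[0,1]$ and $[1,0]$. They are the
augmentation axioms of BOORS. By Lemma~\ref{lem:k=1}, the last sentence of the
theorem is therefore the BOORS equivalence \cite{BOORS2}.

\begin{remark}
Theorems~\ref{thm:pointing}, \ref{thm:chains} and~\ref{thm:BOORS} hold for
presheaves with values in any $\infty$-category $\mathcal E$ with finite limits.
All conditions are preserved and detected by the Yoneda embedding, so we may apply
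$\Fun(\mathcal E\op,-)$ to the equivalences and restrict to levelwise
representable objects. These correspond to each other because $E$ and $\pp^*E$
have the same values, and because \eqref{eq:q} is a finite limit.
\end{remark}

\subsection{Sharpness}

For a simplicial space $U$, define a simplicial space $\Lambda U$ over $\Delta^1$
by
\[
(\Lambda U)(V)=\coprod_{V=V'*V''}U(V'')^{V'} .
\]
The sum runs over the decompositions of $V$ into an initial segment $V'$ and a
final segment $V''$, either of which may be empty.

\begin{lemma}\label{lem:Lambda}
Let $k\ge2$. If $U$ is lower $(2k-3)$-Segal, then $\Lambda U$ is lower
$(2k-1)$-Segal.
\end{lemma}

\begin{proof}
Let $I\subset V$ be gapped of size $k+1$. Since $\Delta^1$ is Segal, it suffices
to treat the cubes of fibers $J\mapsto U(V''\sm J)^{V'\sm J}$. If $I$ has two
elements in $V'$, then all squares in these two directions are pullback squares of
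product projections. Otherwise $I$ has $k$ elements in $V''$, and all subcubes in
those directions are powers of cartesian cubes. In both cases
Fact~\ref{fact:larger} applies.
\end{proof}

\begin{lemma}\label{lem:notfull}
Let $\iota:U_0\to U$ be a simplicial map that is invertible in degrees less than
$m$. Let $\varphi,\psi:U\to U'$ satisfy $\varphi\iota\simeq\psi\iota$ and
$\varphi\not\simeq\psi$. Then some map $\pp^*\Lambda U\to\pp^*\Lambda U'$ of
$m$-pointed bisimplicial spaces is not homotopic to any $\pp^*g$.
\end{lemma}

\begin{proof}
For simplicial spaces $Y^0$ and $Y^1$, define a $\Delta_{/[1]}$-presheaf by
\[
\Lambda(Y^0,Y^1)(V,\chi)=\coprod_{V=V'*V''}\ \prod_{t\in V'}Y^{\chi(t)}(V'').
\]
Then $\Lambda(U,U)$ is $\Tot\Lambda U$, augmented by $\Lambda U$ on both sides.
The map $\Lambda(\varphi,\psi)$ is $\Lambda\varphi$ on the augmentation column and
$\Lambda\psi$ on the augmentation row.

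The map $\Lambda\iota$ is invertible in degrees at most $m$, because in these
degrees either $V'$ is empty or $|V''|\le m$. Hence $\pp^*\Lambda U$ is the
pushout of $\Tot\Lambda U\leftarrow\Tot\Lambda U_0\to\pp^*\Lambda U_0$, where the
first two objects have the empty pointing. A homotopy
$\varphi\iota\simeq\psi\iota$ therefore glues $\Lambda(\varphi,\psi)$ and
$\pp^*\Lambda(\varphi\iota)$ to a map $h:\pp^*\Lambda U\to\pp^*\Lambda U'$.

Suppose that $h\simeq\pp^*g$. The augmented rows and columns of a total decalage
are split, so they are colimit diagrams. Taking colimits of the rows gives
$\Lambda\varphi\simeq g$, and taking colimits of the columns gives
$\Lambda\psi\simeq g$. The summands in which $V'$ is just the bottom vertex define
a monomorphism $U\to\Dec_\bot\Lambda U$, natural in $U$. So
$\Lambda\varphi\simeq\Lambda\psi$ implies $\varphi\simeq\psi$, a contradiction.
\end{proof}

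\begin{theorem}\label{thm:sharp}
Let $k\ge2$, and consider $\pp^*:\sS\to\PrSh(\Sigma_m)$.
\begin{enumerate}
\item If $m<2k-2$, then $\pp^*$ is not full on $2k$-Segal simplicial sets.
\item For every $m$, the functor $\pp^*$ is not full on $2k$-Segal spaces.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $n=2k-3$, and let $U=U'$ consist of two copies of $\Delta^n$ glued along
their boundaries. We check that $U$ is lower $(2k-3)$-Segal by working fiberwise
over $\Delta^n$. The fiber over $g:V\to[n]$ has two points if $g$ is surjective,
and one point otherwise. Let $I\subset V$ be gapped of size $k$.

If $g$ is not surjective, the cube of fibers is constant. If some $t\in I$ is not
alone in its $g$-fiber, then it has a neighbor in that fiber, and this neighbor is
not in $I$. The cube is then constant in the direction $t$. In the remaining case
$g(I)$ would be a gapped subset of $[n]$ of size $k$, which is impossible since
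$n<2k-2$.

By Lemma~\ref{lem:Lambda}, the simplicial set $\Lambda U$ is lower $(2k-1)$-Segal,
hence $2k$-Segal. Apply Lemma~\ref{lem:notfull} to the identity and the map
exchanging the two copies, with $U_0=\partial\Delta^n$. This is allowed because
$m\le n$.

(2) Let $U$ be the nerve of the group $\mathbb Z/2$, let $U_0$ be its
$m$-skeleton, and let $U'$ be the constant simplicial space on
$K(\mathbb Z/2,m+1)$. Both $U$ and $U'$ are Segal. So $\Lambda U$ and $\Lambda U'$
are lower $3$-Segal, hence $2k$-Segal. The two classes in
$H^{m+1}(B\mathbb Z/2;\mathbb Z/2)$ give non-homotopic maps $U\to U'$, which
become homotopic on $U_0$ for dimension reasons. Apply Lemma~\ref{lem:notfull}.
\end{proof}

In view of Theorem~\ref{thm:pointing}, the same examples show that neither the
number $2k-2$ nor the completeness hypothesis can be improved in
Proposition~\ref{prop:stiff}.

\appendix

\section{Cheat sheet on cubes and limits}

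An $I$-cube is a functor from the poset of subsets $J\subseteq I$ to spaces.

\begin{fact}\label{fact:cart}
A map of $I$-cubes $G\to H$ is \emph{cartesian} if its \emph{gap map}
\[
G(\emptyset)\to H(\emptyset)\times_{\lim_{J\ne\emptyset}H(J)}
\lim_{J\ne\emptyset}G(J)
\]
is an equivalence. A cube is cartesian if its map to the terminal cube is. A map
of $I$-cubes is cartesian exactly when it is cartesian as a cube of one dimension
more. It is also cartesian exactly when its cubes of fibers over all points of
$H(\emptyset)$ are cartesian.

Cartesian maps are closed under composition, base change and retracts. If $g$ and
$gf$ are cartesian, then so is $f$. In particular, every map between cartesian
cubes is cartesian.
\end{fact}

\begin{fact}\label{fact:larger}
An $I$-cube is cartesian if, for some nonempty $I_0\subseteq I$, all its subcubes
in the directions $I_0$ are cartesian. This applies in particular to a cube that
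is constant in one direction.

If $I\subset V$ is gapped or cyclically gapped, then so is $I_0\subset V\sm J$ for
every $J\subseteq I\sm I_0$. Hence the conditions of Definition~\ref{def:Segal}
for sets of size $k+1$ imply the same conditions for all larger sizes.
\end{fact}

\begin{fact}\label{fact:limits}
Let $K$ be a poset, and let $(K_a)$ be a monotone family of down-closed subsets
indexed by a poset. Suppose that for each $\kappa\in K$ there is a least $a$ with
$\kappa\in K_a$. Then $\lim_KF\simeq\lim_a\lim_{K_a}F$ for every presheaf $F$ on
$K$. Indeed, the colimit of the subterminal presheaves defined by the $K_a$ is
objectwise contractible.
\end{fact}

\end{document}
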